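\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Out}{Out}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\Lb}{\mathfrak{b}}

\begin{document}

\title[CPA-structures]{A symmetry argument for CPA-structures on simple modular Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B50, 17D25}
\keywords{Simple modular Lie algebra, commutative post-Lie algebra, CPA-structure}

\begin{abstract}
Burde and Moens proved that a central simple Lie algebra of characteristic $p>3$ has no nonzero
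commutative post-Lie algebra structure, or CPA-structure. Their proof rests on the classification of
simple modular Lie algebras. We give a proof of a few lines, valid for all perfect Lie algebras of
characteristic different from $2$. It is based on the symmetry of the expression
$x\cdot (y\cdot z)-[x,y\cdot z]$. This symmetry yields at once an identity which Abdelwahab,
Abdurasulov and Kaygorodov obtained by combining $22$ instances of the axioms. It also shows
that in characteristic $2$ every CPA-structure on a simple Lie algebra is trivial or adjoint.
\end{abstract}

\maketitle

\section{Introduction}

Post-Lie algebras go back to the work of Vallette \cite{VAL} on partition posets and Koszul operads.
They also describe nil-affine actions of Lie groups \cite{BDV}. When the post-Lie product is
commutative, one speaks of a \emph{CPA-structure} on a Lie algebra \cite{BD}. Such structures tend to
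vanish on Lie algebras that are far from solvable. This was shown for complex semisimple Lie
algebras in \cite{BD}, for finite-dimensional complex perfect Lie algebras in \cite{BM16}, and for loop
algebras in \cite{BZU}.

The modular case was taken up by Burde and Moens \cite{BM20}. Their main result, Theorem~5.7, states
that all CPA-structures on a finite-dimensional central simple Lie algebra of characteristic $p>3$ are
trivial. The proof has two parts. First, an eigenspace decomposition settles the perfect Lie algebras $\Lg$ of
characteristic $p>2$ which are \emph{taut}, meaning that every homomorphism $\Lg\to\Der(\Lg)$ takes values
in the inner derivations. These include the perfect Lie algebras with solvable outer derivation algebra
$\Out(\Lg)$. Secondly, the solvability of $\Out(\Lg)$ for simple $\Lg$, conjectured by Zassenhaus, is verified for
$p>3$ by means of the classification.

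The shortest route known to us is due to Abdelwahab, Abdurasulov and Kaygorodov
\cite[Proposition 3]{AAK}. They found that every complex CPA-structure satisfies
\[
[\Lg,\Lg]\cdot(\Lg\cdot\Lg)=0,
\]
and deduced in one line that it is trivial if $\Lg$ is perfect. The work lies in the identity. They prove it by
exhibiting $4\,[w,z]\cdot(x\cdot y)$ as a linear combination of $22$ instances of the axioms, which has
to be checked by expanding. The coefficients are integers, so their argument carries over to
every characteristic other than $2$.

The purpose of this note is to replace that computation by a symmetry. The expression
$x\cdot(y\cdot z)-[x,y\cdot z]$ is symmetric in $x,y,z$. Multiplying it by a fourth element therefore gives only four
vectors, one for each choice of the outer factor. These turn out to be equal, and their equality is
the identity above. The identity and the step from it to Theorem~\ref{main} are those of \cite{AAK};
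our contribution is the derivation. The complete proof is in Section~3. It uses only the three axioms, and it
needs neither finite dimension nor any structure theory. In particular it bypasses the Zassenhaus
conjecture, on which we prove nothing.

The last two sections are supplements, and Section~3 does not depend on them. To our knowledge their
results are new. In Section~4 we apply the same symmetry in characteristic $2$, where the identity of
\cite{AAK} fails, and remove the tautness assumption from \cite[Proposition 5.9]{BM20}. In Section~5 we
show that for simple Lie algebras of characteristic not $2$ one of the axioms can be dropped.
This answers a question of Bre\v{s}ar and Zhao \cite{BRZ}.

\section{Preliminaries}

Throughout, $\Lg$ is a Lie algebra of arbitrary dimension over a field $K$. We write
$\Lg^{(1)}=[\Lg,\Lg]$ and $\Lg^{(2)}=[\Lg^{(1)},\Lg^{(1)}]$, and call $\Lg$ \emph{perfect} if
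$\Lg^{(1)}=\Lg$. Simple Lie algebras are non-abelian by convention, hence perfect.

\begin{defi}[\cite{BD}]
A bilinear product $x\cdot y$ on $\Lg$ is a \emph{CPA-structure} if
\begin{align}
x\cdot y & =y\cdot x, \label{c1}\\
[x,y]\cdot z & = x\cdot (y\cdot z) -y\cdot (x\cdot z), \label{c2}\\
x\cdot [y,z] & = [x\cdot y,z]+[y,x\cdot z] \label{c3}
\end{align}
for all $x,y,z\in\Lg$. The zero product is called \emph{trivial}.
\end{defi}

For subspaces $U,V$ of $\Lg$, the span of all $u\cdot v$ with $u\in U$, $v\in V$ is denoted by $U\cdot V$.
With $L(x)y=x\cdot y$, the axioms \eqref{c2} and \eqref{c3} say that $L\colon\Lg\to\Der(\Lg)$ is a Lie algebra
homomorphism. Axiom \eqref{c3} alone can be written as $[L(x),\ad y]=\ad(x\cdot y)$.

\section{CPA-structures on perfect Lie algebras}

We fix a CPA-structure on $\Lg$ and use its commutativity without further mention. Put
\[
t(x,y,z)=x\cdot(y\cdot z)-[x,y\cdot z].
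\]

\begin{lem}\label{sym}
The map $t$ is symmetric in its three arguments, and
\begin{equation}\label{wt}
w\cdot t(x,y,z)=(w\cdot x+[w,x])\cdot(y\cdot z).
\end{equation}
\end{lem}

\begin{proof}
Symmetry in $y,z$ is clear. Symmetry in $x,y$ follows from \eqref{c2} and \eqref{c3}:
\begin{align*}
t(x,y,z)-t(y,x,z)&=\bigl(x\cdot(y\cdot z)-y\cdot(x\cdot z)\bigr)-\bigl([z\cdot x,y]+[x,z\cdot y]\bigr)\\
&=[x,y]\cdot z-z\cdot[x,y]=0.
\end{align*}
For \eqref{wt} put $a=y\cdot z$ and apply \eqref{c2} twice:
\begin{align*}
w\cdot(x\cdot a)-[x,a]\cdot w&=w\cdot(x\cdot a)-x\cdot(w\cdot a)+a\cdot(x\cdot w)\\
&=[w,x]\cdot a+(w\cdot x)\cdot a.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{ident}
If $\operatorname{char}K\neq2$, then $[\Lg,\Lg]\cdot(\Lg\cdot\Lg)=0$.
\end{prop}

\begin{proof}
Let $x_1,x_2,x_3,x_4\in\Lg$ and $\{i,j,k,l\}=\{1,2,3,4\}$. Since $t$ is symmetric, the vector
$u_i=x_i\cdot t(x_j,x_k,x_l)$ depends only on $i$. By \eqref{wt},
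\[
u_i+u_j=2\,(x_i\cdot x_j)\cdot(x_k\cdot x_l),\qquad u_i-u_j=2\,[x_i,x_j]\cdot(x_k\cdot x_l).
\]
The first formula shows that $u_i+u_j=u_k+u_l$. Adding $u_1+u_3=u_2+u_4$ and $u_1+u_4=u_2+u_3$ gives
$u_1=u_2$. Now the second formula gives $[x_1,x_2]\cdot(x_3\cdot x_4)=0$.
\end{proof}

This already proves the theorem.

\begin{thm}\label{main}
Let $\Lg$ be a Lie algebra over a field of characteristic different from $2$. Then every CPA-structure on $\Lg$
satisfies $\Lg^{(2)}\cdot\Lg=0$. If $\Lg$ is perfect, then every CPA-structure on $\Lg$ is trivial.
\end{thm}

\begin{proof}
By \eqref{c2} and Proposition~\ref{ident} we have
$\Lg^{(2)}\cdot\Lg\subseteq\Lg^{(1)}\cdot(\Lg^{(1)}\cdot\Lg)=0$. If $\Lg$ is perfect, then $\Lg^{(2)}=\Lg$.
\end{proof}

Theorem~\ref{main} contains Proposition~5.5 and Corollary~5.6 of \cite{BM20}, without their
assumptions on derivations. Theorem~5.7 of \cite{BM20} is the case of the next statement where $p>3$ and
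$\Lg$ is finite-dimensional and central simple.

\begin{cor}\label{simple}
A simple Lie algebra over a field of characteristic $p>2$ has no nontrivial CPA-structure.
\end{cor}

\begin{rem}
Since all $u_i$ coincide, we also obtain the medial law
$(x_1\cdot x_2)\cdot(x_3\cdot x_4)=(x_1\cdot x_3)\cdot(x_2\cdot x_4)$. In \cite[Proposition 3]{AAK} it
is proved by a second linear combination, with $18$ terms. Formula \eqref{wt} is a special case of one of the
identities in \cite[Theorem 8]{AAK}, where CPA-structures are described through the single product $x\cdot y+[x,y]$.
\end{rem}

\section{CPA-structures in characteristic two}

In this section $\operatorname{char}K=2$. Then the Lie bracket is itself a CPA-structure, called the
\emph{adjoint} one, so Proposition~\ref{ident} and Theorem~\ref{main} fail. Lemma~\ref{sym} remains
valid. We combine it with a fact about derivations.

\begin{lem}\label{right}
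Let $\Lg$ be perfect, and let $N$ be a subspace of $\Der(\Lg)$ such that the composite $D\ad(x)$ lies in $N$ for all
$D\in N$ and $x\in\Lg$. Then $N=0$.
\end{lem}

\begin{proof}
For $D\in N$ put $F_D(x,y,z)=[[x,y],Dz]$. The Leibniz rules for $\ad(x)$ and $D$ give
\[
D\ad(x)[y,z]=[D\ad(x)y,z]+[y,D\ad(x)z]+F_D(x,y,z)-F_D(x,z,y).
\]
As $D\ad(x)$ is a derivation, $F_D$ is symmetric in $y,z$. It is symmetric in $x,y$ because
$\operatorname{char}K=2$, hence in all three arguments. Now consider
\[
G(x,y,z,w)=[[x,y],D[z,w]]=F_{D\ad(z)}(x,y,w).
\]
It is symmetric in $x,y,w$ and in $z,w$, hence in all four arguments. The symmetry of $F_D$ also gives
$G(x,y,z,w)=[[[z,w],y],Dx]$. Summing over the cyclic permutations of $y,z,w$, the Jacobi identity yields
$G=3G=0$. Since $\Lg$ is perfect, $D(\Lg)$ is central. Therefore $D[x,y]=[Dx,y]+[x,Dy]=0$, and so $D=0$.
\end{proof}

\begin{prop}\label{two}
For every CPA-structure on a perfect Lie algebra $\Lg$ of characteristic $2$ there are ideals $\La,\Lb$ with
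$\Lg=\La+\Lb$ and $[\La,\Lb]=0$ such that
\[
(a+b)\cdot(a'+b')=[a,a']\qquad\text{for all } a,a'\in\La,\ b,b'\in\Lb.
\]
\end{prop}

\begin{proof}
Put $x\circ y=x\cdot y+[x,y]$ and $M(x)=L(x)+\ad(x)$. The product $\circ$ is commutative, each $M(x)$ is a derivation, and
\[
[M(x),M(y)]=L([x,y])+\ad(x\cdot y)-\ad(y\cdot x)+\ad([x,y])=M([x,y]).
\]
So $\circ$ is again a CPA-structure. Since $x\cdot y=x\circ y+[x,y]$, the two products play symmetric roles.
Lemma~\ref{sym}, applied to each of them, says that $x\circ(y\cdot z)$ and $x\cdot(y\circ z)$ are
symmetric in $x,y,z$. In terms of operators this gives
\[
M(x)L(y)=M(x\cdot y),\qquad L(x)M(y)=L(x\circ y).
\]
Using $\ad(z)=M(z)+L(z)$ we obtain
\begin{align*}
L(x\circ y)\ad(z)&=L(x\circ y)M(z)+L(x)M(y)L(z)\\
&=L\bigl((x\circ y)\circ z\bigr)+L\bigl(x\circ(y\cdot z)\bigr).
\end{align*}
Thus Lemma~\ref{right} applies to $N=L(\Lg\circ\Lg)$, and $\Lg\circ\Lg$ lies in the ideal $\Lb=\ker L$. By symmetry,
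$\Lg\cdot\Lg$ lies in the ideal $\La=\ker M$. As $[x,y]=x\cdot y+x\circ y$ and $\Lg$ is perfect, we have
$\Lg=\La+\Lb$. For $a\in\La$ and $b\in\Lb$ we have $L(a+b)=\ad(a)$ and $[a,b]=a\cdot b=b\cdot a=0$.
This proves the formula.
\end{proof}

If $\Lg$ is simple, then $\La=\Lg$ or $\Lb=\Lg$. This gives the following result, which was proved in
\cite[Proposition 5.9]{BM20} for finite-dimensional taut Lie algebras.

\begin{cor}
The only CPA-structures on a simple Lie algebra of characteristic $2$ are the trivial and the adjoint one.
\end{cor}

\section{Symmetric biderivations on simple Lie algebras}

A bilinear product satisfying \eqref{c1} and \eqref{c3}, but not necessarily \eqref{c2}, is called a
\emph{symmetric biderivation}. Bre\v{s}ar and Zhao asked at the end of \cite[Section 2]{BRZ} whether a simple
Lie algebra of characteristic not $2$ can have a nonzero one. They are known to vanish on
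finite-dimensional perfect Lie algebras of characteristic zero \cite{BBO}, and on classical simple Lie algebras with
nondegenerate Killing form in characteristic $p>3$ \cite{CYZ}. For a linear map $D\colon\Lg\to\Lg$ put
\[
J_D(x,y,z)=[[x,y],Dz]+[[y,z],Dx]+[[z,x],Dy].
\]
The next lemma is proved by expanding a product of two brackets in two ways. This device comes from
\cite{BMM} and is used for skew-symmetric biderivations in \cite[Lemma 2.1]{BRZ}.

\begin{lem}\label{hom}
If $\operatorname{char}K\ne2$, then every symmetric biderivation satisfies $J_{L(w)}=0$ for all $w\in\Lg$.
\end{lem}

\begin{proof}
Write $X,Y,Z,W$ for the adjoint operators of $x,y,z,w$. Two applications of \eqref{c3} give
\[
[x,y]\cdot[z,w]=ZX(y\cdot w)-ZY(x\cdot w)-WX(y\cdot z)+WY(x\cdot z).
\]
The left side does not change when $(x,y)$ and $(z,w)$ are exchanged. Comparing the two resulting right sides, we find
\[
[[x,z],w\cdot y]-[[y,z],w\cdot x]=[[x,w],y\cdot z]-[[y,w],z\cdot x].
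\]
Sum over the cyclic permutations of $x,y,z$. The right side cancels, and the left side becomes $-2J_{L(w)}(x,y,z)$.
\end{proof}

\begin{prop}\label{bider}
A simple Lie algebra of characteristic different from $2$ has no nonzero symmetric biderivation.
\end{prop}

\begin{proof}
If $J_D=0$, then $J_{[\ad u,D]}=0$ for all $u\in\Lg$, as observed in \cite[Lemma 1]{MZ}. Indeed, the Leibniz rule gives
\begin{multline*}
J_{[\ad u,D]}(x,y,z)=[u,J_D(x,y,z)]-J_D([u,x],y,z)\\
-J_D(x,[u,y],z)-J_D(x,y,[u,z]).
\end{multline*}
Hence $\La=\{a\in\Lg\mid J_{\ad a}=0\}$ is an ideal. By Lemma~\ref{hom} and the formula $[L(w),\ad u]=\ad(w\cdot u)$,
it contains $\Lg\cdot\Lg$. If the product were nonzero, we would have $\La=\Lg$, and therefore
\[
2\,[[x,y],[a,b]]=J_{\ad a}(x,y,b)-J_{\ad b}(x,y,a)=0
\]
for all $x,y,a,b\in\Lg$. The first equality holds because the other four terms cancel in pairs by anticommutativity. So
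$\Lg^{(2)}=0$, which is impossible for a simple Lie algebra.
\end{proof}

This is a second proof of Corollary~\ref{simple}. For perfect modular Lie algebras, however, axiom \eqref{c2} is needed. The
following example is modelled on \cite[Example 2.15]{BRZ}.

\begin{ex}
Let $\operatorname{char}K=p>2$, let $A=K[s]/(s^p)$ and $\partial=d/ds$. The semidirect product
$\Lg=A\partial\ltimes A$ of the Witt algebra with the abelian ideal $A$ is perfect. Define
$(f\partial+a)\cdot(g\partial+b)=fg\in A$. For $x=h\partial+c$, $y=f\partial+a$ and $z=g\partial+b$, both sides of \eqref{c3} equal
$h(fg'-gf')$. So this product is a nonzero symmetric biderivation on $\Lg$.
\end{ex}

\end{document}
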